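\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Nested prices: the Grossman--Stiglitz economy\\ without exponential utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Grossman--Stiglitz model of an asset market in which some traders observe a signal and the others infer it from the price. Continuous equilibria have been known to exist only when informed demand has a special form, as it does for exponential utility. We prove their existence for general risk-averse preferences and log-concave shocks. For Gaussian shocks and a common utility function, there is exactly one. The proofs regard the price as a multi- to one-dimensional map with nested level sets, in the sense of Chiappori, McCann and Pass.

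In more detail, let $\theta$ be the signal, $z$ the supply, and $\xi(\theta-p)$ and $k(p)$ the informed and uninformed demands at price $p$. The states with price $p$ form the curve $z=\xi(\theta-p)+k(p)$. Beliefs on this curve depend on its velocity, so $k$ solves a singular first-order equation. Log-concavity makes the equation monotone under translations of the graph of $k$, and Perron's method then yields a solution whose curves do not cross. The construction allows heterogeneous traders, and covers power utility with lognormal payoffs. Examples show that log-concavity cannot be dropped for either $\theta$ or $z$. For Gaussian shocks and risk aversion between two positive constants, we also obtain an equilibrium in which traders choose whether to buy the signal.
\end{abstract}

\section{Introduction}

In the model of Grossman and Stiglitz \cite{GS}, an asset with payoff $\theta+\varepsilon$ is offered in random quantity $z$. Informed traders see $\theta$. Uninformed traders see only the price $P(\theta,z)$, and draw the correct inference from it. An equilibrium is a function $P$ which clears the market when everyone trades on the information it conveys. Grossman and Stiglitz found a linear equilibrium when the shocks are Gaussian and utility is exponential, and their model became a standard framework for studying the information in prices. Exponential utility, however, makes risk taking independent of wealth. To our knowledge it has remained open whether the same economy has a continuous equilibrium for general utility functions, and whether it can have more than one. General fixed point theorems do not decide this, because conditioning on $P$ is discontinuous in $P$. Even with noise, equilibria can fail to exist \cite{Green}.

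The closest earlier result is due to Breon-Drish \cite{BD}. He treats existence and uniqueness of continuous equilibria without normality, but keeps exponential utility and requires the conditional payoff distributions to form an exponential family. P\'alv\"olgyi and Venter \cite{PV} show that the original model has a single continuous equilibrium and many discontinuous ones. Ausubel \cite{Ausubel} constructs partially revealing equilibria from a differential equation, for informed agents with preferences of a special form. Other solvable models rely on risk neutrality with position limits \cite{BV,AHT}, rich sets of contingent claims \cite{CYZ,Malamud}, an insider with exponential utility \cite{DR}, or infinitesimal individual signals \cite{AG}. With general preferences, noisy markets for one asset have been studied numerically \cite{BJ} and by small-risk approximation \cite{Peress}. For markets without noise see \cite{Breugem}, and Jordan's generic existence theorem \cite{Jordan}, whose prices are highly discontinuous.

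The usual method needs informed demand to be a function of the signal minus a function of the price. The level sets of $P$, and hence the information it carries, are then known before $P$ is. For general utility they are not: the candidate level sets form a two-parameter family of curves which cross one another. Chiappori, McCann and Pass \cite{CMP} met this geometry when transporting a density on $\R^m$ to one on the line. They select one candidate level set for each target point, and show that the selection solves the problem when it is \emph{nested}. They also show that the mass a level set carries is governed by its normal velocity. We borrow both ideas. The new difficulty is that the distribution of prices is not given. Each level set must instead be selected by the optimality of uninformed demand, which depends on that velocity, and nestedness must be proved rather than assumed.

We show that a continuous equilibrium exists whenever the shocks are log-concave, for any finite collection of risk-averse types satisfying mild growth conditions (Theorem~\ref{T:exist}). If the shocks are Gaussian and traders have the same utility and wealth, it is unique (Theorem~\ref{T:unique}). We treat one risky asset, one signal common to all informed traders, and endowments held in cash. Our results do not cover dispersed private signals as in \cite{Hellwig}.

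The paper is arranged as follows. Section~\ref{S:setting} defines the market and collects facts about individual demand, which are proved in the appendix. Section~\ref{S:levels} shows that continuous prices are nested and computes the beliefs they induce. Sections~\ref{S:exist} and~\ref{S:unique} prove existence and uniqueness. Section~\ref{S:examples} gives two economies with no continuous equilibrium. Section~\ref{S:costly} makes the number of informed traders endogenous.

\section{Setting and background results}\label{S:setting}

Let $\theta,z,\varepsilon$ be independent, with continuous log-concave densities $f,g,h$ on $\R$. We assume $f,h>0$, and write $Z=\{g>0\}$ and $X=\R\times Z$. A density $\rho$ has \emph{thin tails} if $\log\rho(s)/|s|\to-\infty$ as $|s|\to\infty$.

There are finite non-empty sets $\mathcal I$ and $\mathcal N$ of informed and uninformed types. Type $i$ has mass $m_i>0$, cash $w_i$, and a strictly increasing, strictly concave $C^1$ utility $U_i$. A position $x\in J_i$ taken at price $p$ yields final wealth $w_i+xR(\theta+\varepsilon-p)$, and the positions must sum to $z+S(p)$. We treat two markets at once.

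\begin{itemize}
\item[(A)] \emph{Additive market.} Here $R(s)=s$, $S=0$ and $J_i=Z=\R$. Each $U_i$ is defined on $\R$, with $U_i'(+\infty)=0$ or $U_i'(-\infty)=\infty$, and $h$ has thin tails. This is the market of \cite{GS}.
\item[(M)] \emph{Multiplicative market.} Here $R(s)=e^s-1$, $S(p)=e^p$, $J_i=[0,w_i]$ with $w_i>0$, and $Z=(-\infty,0)$. Each $U_i$ is defined on $(0,\infty)$. Thus one share paying $e^{\theta+\varepsilon}$ sells for $e^p$, positions are amounts of money, and noise traders spend $-z$.
\end{itemize}

The marginal utility of a position is $\psi_i(s,x)=U_i'(w_i+xR(s))R(s)$. Our only further standing assumption is
\begin{equation}\label{int}
\E|\psi_i(\theta+\varepsilon-p,x)|<\infty\qquad\text{for all } i,\ p\in\R,\ x\in J_i .
\end{equation}
For Gaussian $\theta$ and $\varepsilon$, this holds in (A) if $U_i'$ grows at most exponentially, and in (M) for all power and logarithmic utilities. In (M), $-z$ may for instance have any gamma distribution with shape parameter above one.

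A trader's information matters only through her belief about $t=\theta-p$. For compact intervals $J\subset J_i$ set
\[
\varphi_i(t,x)=\int\psi_i(s,x)h(s-t)\,ds,\qquad
\Phi_{i,J}(t)=1+\int\max_{x\in J}|\psi_i(s,x)|\,h(s-t)\,ds .
\]
A \emph{belief} is a probability measure $\nu$ on $\R$ which integrates every $\Phi_{i,J}$. The monotonicity statements below are classical; see \cite{LM}.

\begin{lemma}[Individual demand]\label{L:demand}\leavevmode
\begin{itemize}
\item[(a)] Each $\varphi_i$ is continuous and strictly decreasing in $x$, and $\varphi_i(t,x)/h(-t)$ is strictly increasing in $t$. For every $M$, the function $\Phi_{i,J}(t)\sup_{|p|\le M}f(p+t)$ is bounded and integrable.
\item[(b)] Under a belief $\nu$, expected utility has derivative $\int\varphi_i(t,x)\,d\nu(t)$ and a unique maximizer $d_i(\nu)\in J_i$. If these derivatives converge pointwise along $\nu_n$ to the one for $\nu$, then $d_i(\nu_n)\to d_i(\nu)$. If a belief $\nu'$ has a non-increasing density with respect to $\nu$, then $d_i(\nu')\le d_i(\nu)$. If $\nu$ is carried by $(-\infty,t]$, then $d_i(\nu)\le d_i(\delta_t)$.
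\item[(c)] The function $\xi_i(t):=d_i(\delta_t)$ is continuous and non-decreasing. In {\rm(A)} it is a homeomorphism of $\R$. In {\rm(M)} it vanishes exactly when $t\le t_0:=-\log\E e^\varepsilon$.
\item[(d)] In {\rm(A)}, let $\varepsilon$ be Gaussian with variance $v$, and let $A>0$. If $U_i'(w)e^{Aw}$ is non-increasing (absolute risk aversion at least $A$), the difference quotients of $\xi_i$ are at most $1/(Av)$. If it is non-decreasing, they are at least $1/(Av)$.
\end{itemize}
\end{lemma}

Informed traders therefore demand $\xi(\theta-p)$ in total, where $\xi=\sum_{i\in\mathcal I}m_i\xi_i$.

\begin{definition}[Continuous equilibrium]
A \emph{continuous equilibrium} consists of a continuous function $P:X\to\R$ and Borel schedules $x_i:P(X)\to J_i$, $i\in\mathcal N$, with two properties. First, almost surely $x_i(P)$ maximizes the expected utility of type $i$ conditional on $P$. Second, with $k:=\sum_{i\in\mathcal N}m_ix_i-S$, the market clears in every state:
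\begin{equation}\label{clear}
z=\xi\big(\theta-P(\theta,z)\big)+k\big(P(\theta,z)\big)\qquad\text{for all }(\theta,z)\in X .
\end{equation}
\end{definition}

\section{Prices as maps between unequal dimensions}\label{S:levels}

\subsection{Potential iso-price sets}

By \eqref{clear}, the set $P^{-1}(p)$ lies in $\Gamma(p,k(p))$, where
\[
\Gamma(p,k)=\{(p+t,\,k+\xi(t)) : t\in\R\}.
\]
These translates of the graph of $\xi$ play the role of the potential indifference sets of \cite{CMP}.

\begin{definition}[Nestedness]
A continuous function $k$ on an open interval $Y$ is \emph{nested} if $p\mapsto k(p)+\xi(\theta-p)$ is strictly decreasing for every $\theta$. It is \emph{reverse nested} if this function is strictly increasing for every $\theta$.
\end{definition}

The next proposition adapts an argument used for exponential utility in \cite{BD,PV}.

\begin{proposition}[Continuity forces nesting]\label{P:nest}
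In a continuous equilibrium of {\rm(A)}, the set $Y=P(X)$ is an open interval, and $k$ is nested or reverse nested. For each $\theta$, the map $p\mapsto k(p)+\xi(\theta-p)$ takes $Y$ onto $\R$.
\end{proposition}

\begin{proof}
By \eqref{clear} each $P(\theta,\cdot)$ is injective, hence strictly monotone. The direction of monotonicity is independent of $\theta$, since $P(\theta,1)-P(\theta,0)$ is continuous and never zero. Fix $p\in Y$. The non-empty set of $\theta$ such that $p\in P(\theta,\R)$ is open, by strict monotonicity and the intermediate value theorem. It is also closed, since it equals $\{\theta:P(\theta,k(p)+\xi(\theta-p))=p\}$. Thus every $P(\theta,\cdot)$ is a homeomorphism of $\R$ onto $Y$, with inverse $p\mapsto k(p)+\xi(\theta-p)$.
\end{proof}

\subsection{Motion of iso-price sets}

Write $d\xi$ for the Stieltjes measure of $\xi$. A \emph{weight} is a non-zero measure $\omega$ on $\R$ with $0\le\omega\le C(dt+d\xi)$ for some $C$. Weights have no atoms. Set
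\[
\mu[p,k,\omega]=f(p+t)\,g(k+\xi(t))\,\omega(dt),
\]
and let $\nu[p,k,\omega]$ be its normalization when it is non-zero. The function $\sup_{|k|\le M}g(k+\xi(t))$ is bounded and $d\xi$-integrable, because $g$ is unimodal. Together with Lemma~\ref{L:demand}(a), this shows that $\nu[p,k,\omega]$ is a belief. By dominated convergence it also shows that
\begin{equation}\label{cont}
\int d\mu[p,k,\omega]\quad\text{and}\quad\int\varphi_i(t,x)\,d\mu[p,k,\omega]\quad\text{are continuous in }(p,k,x).
\end{equation}

\begin{lemma}[Beliefs are weighted by velocity]\label{L:belief}
Let $k$ be nested or reverse nested on $Y$, and let $P:X\to Y$ satisfy \eqref{clear}. Let $\sigma\mapsto p(\sigma)$ be an increasing homeomorphism of an interval onto $Y$, such that $p(\sigma)$ and $k(p(\sigma))$ are Lipschitz, with derivatives $\dot p$ and $\dot k$. Then the pair $(\sigma,t)=(p^{-1}(P),\theta-P)$ has law
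\[
\mu[p,k,\omega_\sigma](dt)\,d\sigma,\qquad \omega_\sigma=|\dot p\,d\xi-\dot k\,dt| .
\]
In particular, the conditional law of $\theta-P$ given $P=p(\sigma)$ is $\nu[p,k,\omega_\sigma]$.
\end{lemma}

\begin{proof}
Parameterize the graph of $\xi$ by $\tau=t+\xi(t)$, so that $t$ and $\xi$ become $1$-Lipschitz functions of $\tau$. The map
\[
(\sigma,\tau)\longmapsto(\theta,z)=(p+t,\,k+\xi)
\]
is Lipschitz. It is injective by (reverse) nestedness, and its image contains $X$ by \eqref{clear}. On $X$ its inverse returns $p(\sigma)=P$ and $t=\theta-P$. Its Jacobian is $|\dot p\,\xi_\tau-\dot k\,t_\tau|$. Apply the area formula \cite{EG} to the density $f(\theta)g(z)$, and change variables from $\tau$ back to $t$.
\end{proof}

\begin{remark}[Relation to transport]
If $k$ is nested, then $P(\theta,z)$ maximizes $\int_0^p\xi(\theta-q)\,dq-zp+\int_0^pk$ over $p$ (taking $0\in Y$). This is the optimality condition for a multi- to one-dimensional transport problem with dual potential $-\int k$, and $\omega_\sigma$ is the velocity factor of \cite{CMP}. If $\xi$ is affine, the surplus has pseudo-index form in their terminology. Then $\omega_\sigma$ is a multiple of $dt$, and the velocity cancels from the belief. This is what makes the exponential--Gaussian model explicit.
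\end{remark}

\section{Constructing nested equilibria}\label{S:exist}

\begin{theorem}[Existence of continuous equilibria]\label{T:exist}
Each of the markets {\rm(A)} and {\rm(M)} has a continuous equilibrium in which $k$ is non-increasing and nested. The price is non-decreasing in $\theta$ and strictly decreasing in $z$. It is only partially revealing: almost surely, the conditional law of $\theta$ given $P$ has no atoms.
\end{theorem}

We shall solve for the graph of $k$ as a curve, as Rochet and Vila \cite{RV} do in a model with a risk-neutral insider. Following Minty \cite{Minty}, we rotate coordinates by setting
\begin{equation}\label{rotate}
p=u+\sigma,\qquad k=u-\sigma .
\end{equation}
The graph of a continuous non-increasing function on $\R$ then becomes the graph of a $1$-Lipschitz function $u(\sigma)$, and Lemma~\ref{L:belief} turns equilibrium into an implicit equation for $u'$. We solve it by Ishii's version of Perron's method \cite{Ishii}. The main point is that the bound $|u'|\le1$, which gives nestedness, is not imposed as a constraint. It follows from a symmetry of the class of subsolutions.

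\begin{proposition}[Monotone equations have monotone solutions]\label{P:perron}
Let $H(p,k,a)$ be continuous on $\R^2\times[-1,1]$. Suppose $H-k$ is non-decreasing in $p$ and in $k$. Then there is a $1$-Lipschitz function $u:\R\to\R$ such that
\begin{equation}\label{HJ}
H(u+\sigma,\,u-\sigma,\,u')=0
\end{equation}
wherever $u'$ exists. The curve \eqref{rotate} is the graph of a continuous non-increasing function $k:\R\to\R$. If $H$ is strictly increasing in $p$, then $k$ is strictly decreasing.
\end{proposition}

\begin{proof}
The functions $\max_aH$ and $\min_aH$ inherit the continuity and monotonicity of $H$. Their zero sets are therefore the graphs of continuous non-increasing functions $K_-\le K_+$ on $\R$, respectively. In the coordinates \eqref{rotate} these are the graphs of $1$-Lipschitz functions $u_-\le u_+$. For every $a$, we have $H\le0$ on the lower graph and $H>0$ above the upper one.

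Extend $H$ to all real $a$ by setting $H(p,k,a)=H(p,k,\pm1)$ for $\pm a>1$, and put $F(\sigma,u,a)=H(u+\sigma,u-\sigma,a)$. Call a continuous function $v:\R\to\R$ a \emph{subsolution} if $F(\sigma,v(\sigma),\chi'(\sigma))\le0$ whenever $\chi\in C^1$ and $v-\chi$ has a local maximum at $\sigma$. Then $u_-$ is a subsolution. Every subsolution satisfies $v\le u_+$, since the points where such a $\chi$ exists are dense. Let $u$ be the pointwise supremum of all subsolutions, so that $u_-\le u\le u_+$.

If $v$ is a subsolution and $b\in\R$, then so is $\sigma\mapsto v(\sigma+b)-|b|$. Indeed, this operation translates the curve \eqref{rotate} by the vector $(-|b|-b,\,-|b|+b)$. It preserves slopes and increases neither $p$ nor $k$, so it does not increase $H$. Hence $u(\sigma)\ge u(\sigma+b)-|b|$ for all $\sigma$ and $b$, and $u$ is $1$-Lipschitz.

Next, $u$ is a subsolution. It suffices to consider a strict local maximum of $u-\chi$ at $\sigma_0$. Choose subsolutions with $v_n(\sigma_0)\to u(\sigma_0)$, and let $\sigma_n$ maximize $v_n-\chi$ on a small closed interval around $\sigma_0$. Since $v_n\le u$, we get $\sigma_n\to\sigma_0$ and $v_n(\sigma_n)\to u(\sigma_0)$. The inequality $F\le0$ passes to the limit.

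Now suppose $\chi\in C^1$ touches $u$ from below at $\sigma_0$, and $F(\sigma_0,u(\sigma_0),\chi'(\sigma_0))<0$. For small $r>0$, the function $\tilde\chi=\chi+r^2/2-(\sigma-\sigma_0)^2$ satisfies $F(\sigma,\tilde\chi,\tilde\chi')<0$ on $|\sigma-\sigma_0|\le r$, and lies below $u$ near the ends of this interval. Replacing $u$ by $\max(u,\tilde\chi)$ there gives a subsolution exceeding $u$ at $\sigma_0$, which is impossible. So $F\ge0$ at such points. Where $u$ is differentiable, it can be touched from both sides by $C^1$ functions \cite[\S10.1.2]{Evans}. This proves \eqref{HJ}.

Along the curve, $p$ is non-decreasing, $k$ is non-increasing, $p-k=2\sigma$ and $K_-(p)\le k\le K_+(p)$. It follows that $p\to\pm\infty$ as $\sigma\to\pm\infty$. If $p$ were constant on an interval, then $u'=-1$ there, and $H(p,k,-1)$ would vanish on an interval of values of $k$. This contradicts strict monotonicity in $k$. So $\sigma\mapsto p$ is a homeomorphism of $\R$. The same argument with $u'=1$ proves the last assertion.
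\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
For $a\in[-1,1]$ let $\omega^a=(1+a)\,d\xi+(1-a)\,dt$. The measure $\mu[p,k,\omega^a]$ is non-zero whenever $k\in Z$. In (A) this is clear. In (M), $g(k+\xi(t))>0$ near $t_0$ if $k<0$, and both $dt$ and $d\xi$ charge every neighbourhood of $t_0$. Define total uninformed demand by
\[
D(p,k,a)=\sum_{i\in\mathcal N}m_i\,d_i\big(\nu[p,k,\omega^a]\big)\quad\text{for }k\in Z,
\]
and in (M) set $D=0$ for $k\ge0$.

By \eqref{cont} and Lemma~\ref{L:demand}(b), $D$ is continuous where $k\in Z$. In (M) it is also continuous at $k=0$. To see this, note that $\nu[p,k,\omega^a]$ is carried by $(-\infty,\bar t]$, where $\bar t=\sup\{t:\xi(t)<-k\}$ tends to $t_0$ as $k\uparrow0$. Hence $0\le D\le\sum_{i\in\mathcal N}m_i\xi_i(\bar t)\to0$, uniformly in $p$ and $a$.

If $p'\ge p$ and $k'\ge k$ with $k'\in Z$, then
\[
t\longmapsto\frac{f(p'+t)}{f(p+t)}\cdot\frac{g(k'+\xi(t))}{g(k+\xi(t))}\qquad(0/0:=0)
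\]
is non-increasing, because $f$ and $g$ are log-concave and $\xi$ is non-decreasing. By Lemma~\ref{L:demand}(b), $D$ is non-increasing in $p$ and $k$. In (M) this persists across $k=0$, since $D\ge0$. So Proposition~\ref{P:perron} applies to
\[
H(p,k,a)=k+S(p)-D(p,k,a).
\]
Let $u$ and $k$ be the functions it provides. For each $\sigma$, the set of $a\in[-1,1]$ with $H(u+\sigma,u-\sigma,a)=0$ is non-empty, by \eqref{HJ} and compactness. Let $a(\sigma)=u'(\sigma)$ where this exists, and let $a(\sigma)$ be the least such root elsewhere. This is a Borel function.

In (A), $\xi$ is an increasing homeomorphism, so $p\mapsto k(p)+\xi(\theta-p)$ decreases strictly from $+\infty$ to $-\infty$. In (M), $H$ is strictly increasing in $p$, so $k$ is strictly decreasing. Moreover $H=0$ forces
\[
k(p)<0\qquad\text{and}\qquad -e^p\le k(p)\le\sum_{i\in\mathcal N}m_iw_i-e^p .
\]
As $\xi\ge0$ is bounded, $p\mapsto k(p)+\xi(\theta-p)$ is strictly decreasing and its range contains $Z$. In both markets, then, $k$ is nested and \eqref{clear} has a unique solution $P(\theta,z)$. Strict monotonicity in $p$ makes $P$ continuous, non-decreasing in $\theta$ and strictly decreasing in $z$.

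For $p=u(\sigma)+\sigma$, define $x_i(p)=d_i(\nu[p,k(p),\omega^{a(\sigma)}])$. The equation $H=0$ says that $\sum_{i\in\mathcal N} m_ix_i-S=k$ at every price, so the market clears in every state. Since $\dot p=1+u'$ and $-\dot k=1-u'$, the weight in Lemma~\ref{L:belief} is $\omega^{a(\sigma)}$ for a.e.\ $\sigma$. Thus $x_i(P)$ is almost surely optimal for the true conditional law of $\theta-P$, and that law has no atoms.
\end{proof}

\section{Uniqueness of continuous prices}\label{S:unique}

In this section we consider market (A) with a single uninformed type, labelled $0$.

\begin{theorem}[Uniqueness]\label{T:unique}
Suppose $f$ has thin tails. Suppose also that, for some $c>0$, the function $\log g(z)+cz^2$ is concave and $\xi-c\xi_0$ is non-decreasing. Then there is exactly one continuous equilibrium.
\end{theorem}

Gaussian $f$ and $g$ qualify. The condition on $\xi$ holds for any utility, provided some informed type has the same utility and cash as type $0$. By Lemma~\ref{L:demand}(d), it also holds if $\varepsilon$ is Gaussian and all absolute risk aversions lie between two positive constants. Continuity cannot be dropped, even for exponential utility \cite{PV}.

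The equation for $k$ has no boundary condition, so uniqueness must come from behaviour at infinity. We show that two distinct solutions would separate so fast that one of them could not remain an equilibrium.

Put $\varphi(t,k)=\varphi_0(t,k/m_0)$. This has the sign of $t-T(k)$, where $T(k)=\xi_0^{-1}(k/m_0)$. For a weight $\omega$, integrate its positive and negative parts:
\[
G^\pm_\omega(p,k)=\int\varphi^\pm(t,k)\,d\mu[p,k,\omega],\qquad
G_\omega=G^+_\omega-G^-_\omega,\qquad Q_\omega=\frac{G^+_\omega}{G^-_\omega}\in[0,\infty].
\]
The ratio is well defined because $\omega$ has no atoms. The position $k/m_0$ is optimal for the belief $\nu[p,k,\omega]$ exactly when $G_\omega=0$, that is, when $Q_\omega=1$.

\begin{lemma}[Quantitative monotonicity]\label{L:Q}
Let $\gamma=2c^2/m_0$ and let $\omega$ be a weight.
\begin{itemize}
\item[(a)] $Q_\omega(p,k+\Delta)\le e^{-\gamma\Delta^2}Q_\omega(p,k)$ for $\Delta\ge0$. Moreover $Q_\omega\to0$ as $k\to+\infty$, and $Q_\omega\to\infty$ as $k\to-\infty$.
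\item[(b)] $Q_\omega$ is non-increasing in $p$. If $\omega$ has full support, then $Q_\omega\to0$ as $p\to+\infty$, and $Q_\omega\to\infty$ as $p\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $r(t)=g(k+\Delta+\xi(t))/g(k+\xi(t))$ and $r_0=r(T(k))$. By hypothesis $\log r+2c\Delta\xi$ is non-increasing, and $\xi(T(k+\Delta))-\xi(T(k))\ge c\Delta/m_0$. Hence $r\ge r_0$ for $t<T(k)$, while $r\le r_0e^{-\gamma\Delta^2}$ for $t>T(k+\Delta)$. Since $\varphi$ decreases in $k$,
\[
G^-_\omega(p,k+\Delta)\ge r_0G^-_\omega(p,k),\qquad
G^+_\omega(p,k+\Delta)\le r_0e^{-\gamma\Delta^2}G^+_\omega(p,k).
\]
This gives the inequality. As $T$ maps onto $\R$, the ratio $Q_\omega$ is finite for large $k$ and positive for large $-k$. The limits follow.

(b) Divide $G_\omega^\pm$ by $f(p+T(k))$. For $t>T(k)$, the ratio $f(p+t)/f(p+T(k))$ is non-increasing in $p$ and tends to $0$ as $p\to+\infty$. For $t<T(k)$, it is non-decreasing and tends to $0$ as $p\to-\infty$. If $\omega$ has full support, both $G^\pm_\omega$ are positive, and dominated convergence gives the limits.
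\end{proof}

Let $\ell\ge0$ be the infimum of $\xi'$ over the points where it exists. Set
\[
\eta=d\xi-\ell\,dt\ge0,\qquad \omega_\alpha=(1-\alpha)\eta+\alpha\,dt\quad(0\le\alpha\le1).
\]

\begin{lemma}[Structure of continuous equilibria]\label{L:structure}
In every continuous equilibrium, $k$ is nested and $Y=\R$. The function $\kappa(p)=\ell p-k(p)$ is non-decreasing and maps $\R$ onto $\R$. For each $p$ there is $\alpha\in[0,1]$ with
\begin{equation}\label{balance}
\omega_\alpha\ne0,\qquad G_{\omega_\alpha}(p,k(p))=0 .
\end{equation}
If $\eta\ne0$ and the graph is parameterized by $\sigma=p+\kappa(p)$, then \eqref{balance} holds with $\alpha=\dot\kappa=1-\dot p$ for a.e.\ $\sigma$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:nest}. If $k$ is nested, then
\begin{equation}\label{increments}
k(p+b)-k(p)<\xi(t+b)-\xi(t)\qquad\text{for all }t\text{ and }b>0\text{ with }p,p+b\in Y .
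\end{equation}
So the upper right Dini derivative of the continuous function $k$ is everywhere at most $\ell$, and $\kappa$ is non-decreasing. If $k$ is reverse nested, then \eqref{increments} is reversed and $k$ is increasing. Let $\ell'$ be the infimum of $k'$. The same argument, with $k$ and $\xi$ exchanged, gives $d\xi\le\ell'dt$. Until we have excluded this case, redefine $\eta=\ell'dt-d\xi\ge0$ and $\kappa=k-\ell'p$ in it. This $\kappa$ is again non-decreasing.

In either case $p$ and $\kappa$ are $1$-Lipschitz functions of $\sigma=p+\kappa(p)$, and the weight in Lemma~\ref{L:belief} is $\dot p\,\eta+\dot\kappa\,dt=\omega_{\dot\kappa}$. Optimality gives \eqref{balance} with $\alpha=\dot\kappa$ for a.e.\ $\sigma$ at which this weight is non-zero. Every open subinterval of $Y$ has positive probability, so \eqref{balance} is solvable for a dense set of $p\in Y$. By \eqref{cont} and compactness it is solvable for all $p\in Y$, taking $\alpha=1$ if $\eta=0$.

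Fix any $p_0\in\R$, and apply Lemma~\ref{L:Q} to $dt$ and, if it is non-zero, to $\eta$. We obtain $M$ such that every non-zero $\omega_\alpha$ has $G_{\omega_\alpha}<0$ on $\{p\ge p_0,\,k\ge M\}$ and $G_{\omega_\alpha}>0$ on $\{p\le p_0,\,k\le-M\}$. By \eqref{balance},
\begin{equation}\label{bounds}
k\text{ is bounded above on }Y\cap[p_0,\infty)\text{ and below on }Y\cap(-\infty,p_0].
\end{equation}
Recall that $k(p)+\xi(-p)$ maps $Y$ onto $\R$. Reverse nestedness would force $k\to+\infty$ as $p\uparrow\sup Y$, contrary to \eqref{bounds}. So $k$ is nested. If $\sup Y$ were finite, we would have $k\to-\infty$ there, again contrary to \eqref{bounds}. Likewise $\inf Y=-\infty$.

If $\ell>0$, then \eqref{bounds} gives $\kappa\to\pm\infty$ as $p\to\pm\infty$. If $\ell=0$, both $dt$ and $\eta=d\xi$ have full support. For any $k_0$ and all large $p$, Lemma~\ref{L:Q} then gives $G_{\omega_\alpha}(p,k)<0$ for all $\alpha$ and all $k\ge k_0$. Hence $k(p)\to-\infty$ as $p\to+\infty$. The other end is symmetric.
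\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Existence is Theorem~\ref{T:exist}. A nested $k$ determines $P$ through \eqref{clear}, so consider two equilibria with schedules $k_1$ and $k_2$. Suppose
\[
\Delta:=k_1-k_2=\kappa_2-\kappa_1
\]
is positive somewhere, and let $E$ be a component of $\{\Delta>0\}$. By Lemma~\ref{L:Q}(a), for $p\in E$ no weight satisfies \eqref{balance} for both schedules. If $\eta=0$ this is already a contradiction, so assume $\eta\ne0$.

For $p\in E$, the two affine functions $\alpha\mapsto G_{\omega_\alpha}(p,k_j(p))$ each have a root in $[0,1]$, and they have no common root. So neither vanishes identically. Their roots $\alpha_j(p)$ are therefore unique, continuous on $E$, and distinct. The last assertion of Lemma~\ref{L:structure} gives
\begin{equation}\label{measure}
(1-\alpha_j)\,d\kappa_j=\alpha_j\,dp\qquad\text{as measures on }E .
\end{equation}

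Set $\beta_j=\alpha_j/(1-\alpha_j)\in[0,\infty]$. We claim that on $E$
\begin{equation}\label{slopes}
\max(\beta_1,\beta_2)\ge e^{\gamma\Delta^2}\min(\beta_1,\beta_2).
\end{equation}
This is trivial unless both $\beta_j$ are finite and positive. In that case let $B>1$ be the ratio of the larger to the smaller, and put $\tilde\omega_j=\eta+\beta_j\,dt$. The larger of these two weights is at most $B$ times the smaller, so $Q_{\tilde\omega_1}\le BQ_{\tilde\omega_2}$. By Lemma~\ref{L:Q}(a),
\[
1=Q_{\tilde\omega_1}(p,k_1)\le e^{-\gamma\Delta^2}Q_{\tilde\omega_1}(p,k_2)\le e^{-\gamma\Delta^2}B\,Q_{\tilde\omega_2}(p,k_2)=e^{-\gamma\Delta^2}B,
\]
which proves \eqref{slopes}.

Suppose $\alpha_1<\alpha_2$ on $E$. Then $\alpha_1<1$, so \eqref{measure} gives $d\kappa_1=\beta_1\,dp$. It also shows that $\{\alpha_2=1\}$ is Lebesgue null and that $d\kappa_2\ge\beta_2\,dp$. Therefore
\[
d\Delta\ge(e^{\gamma\Delta^2}-1)\,d\kappa_1\ge0\qquad\text{on }E .
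\]
So $\Delta$ is non-decreasing on $E$, and $E$ is unbounded above. For $p_0\in E$ we obtain
\[
\kappa_1(+\infty)-\kappa_1(p_0)\le\int_{\Delta(p_0)}^\infty\frac{d\delta}{e^{\gamma\delta^2}-1}<\infty ,
\]
which contradicts Lemma~\ref{L:structure}. If instead $\alpha_1>\alpha_2$ on $E$, then $-d\Delta\ge(e^{\gamma\Delta^2}-1)\,d\kappa_2$. Now $E$ is unbounded below and $\kappa_2(-\infty)$ is finite, again a contradiction. Thus $k_1\le k_2$, and by symmetry $k_1=k_2$.
\end{proof}

\section{Examples}\label{S:examples}

The following additive markets have no continuous equilibrium. In each, one density is the equal mixture $\rho$ of the Gaussians $N(-3,1)$ and $N(3,1)$, and the other two are standard Gaussian. Proposition~\ref{P:nest} and Lemma~\ref{L:belief} still apply, since their proofs do not use log-concavity of $f$ or $g$. The first obstruction is familiar from the exponential theory \cite{BD}. The second is caused by the nonlinearity of $\xi$.

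\begin{example}[Bimodal supply]
Let $g=\rho$. Give all traders utility $-e^{-w}$, with informed mass $1$ and uninformed mass $3$. Then $\xi(t)=t$, and by Proposition~\ref{P:nest} a continuous equilibrium price is a strictly monotone function of $I=\theta-z$. Market clearing reads $I=p-3x$, where $x=x_0(p)$.

Let $m(y)$ be the mean of the density proportional to $e^{-z^2/2-yz}g(z)$. Its variance is
\[
-m'(y)=\tfrac12+\tfrac94\cosh^{-2}(3y/2).
\]
With $y=I+x$, the first-order condition of the uninformed is $I+m(y)-x=p$. It holds for a.e.\ $I$, hence for all $I$ by continuity. Solving gives $x=m(y)/4$ and
\[
I=y-m(y)/4,\qquad p=y+m(y)/2 .
\]
The first expression is an increasing bijection of $\R$. The second has negative derivative at $y=0$ and positive derivative for large $|y|$. So $p$ is not monotone in $I$, a contradiction.
\end{example}

\begin{example}[Bimodal signal]
Let $f=\rho$. The uninformed have exponential utility. The informed have mass $1$, no cash, and marginal utility
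\[
U'(w)=\exp\big(-w+(-w-n)_+^{3/2}\big),
\]
where $n$ is large. Their demand $\xi^{(n)}$ is $1$-Lipschitz by Lemma~\ref{L:demand}(d), and $\xi^{(n)}(t)\to t$ as $n\to\infty$ by dominated convergence. For fixed $n$ and $\delta>0$, the sign of $\xi^{(n)}(t)-\delta t$ is that of $\int U'(\delta ts)\,s\,e^{ts-s^2/2}ds$. As $t\to\infty$, the range $s>0$ contributes $O(te^{t^2/2})$. The range $[-t-1,-t]$ contributes less than $-e^{c't^3}$ for some $c'>0$. So $\xi^{(n)}$ grows sublinearly, and $\ell=0$.

Lemma~\ref{L:Q}(a) makes no use of the shape of $f$. Lemma~\ref{L:structure} remains valid too: the sign conditions on $G$ in its proof hold for each Gaussian component of $f$, and hence for their sum. A continuous equilibrium would therefore have $k$ non-increasing on $\R$. On the other hand, for both $\omega=dt$ and $\omega=d\xi^{(n)}$,
\[
\frac{G_\omega(p,0)}{U_0'(w_0)}=\int t\,f(p+t)\,g(\xi^{(n)}(t))\,\omega(dt)\longrightarrow(f*g)'(p)\qquad(n\to\infty).
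\]
The limit is negative at $p=-1$ and positive at $p=1$. For large $n$, \eqref{balance} and Lemma~\ref{L:Q}(a) thus force $k(-1)<0<k(1)$, a contradiction.
\end{example}

\section{Costly information}\label{S:costly}

Grossman and Stiglitz also let traders decide whether to become informed. Consider market (A) with Gaussian shocks and a unit mass of traders. All have cash $w$ and utility $U$, whose absolute risk aversion lies between two positive constants. A fraction $\lambda$ pays $C>0$ to observe $\theta$. They form type $1$, with cash $w-C$, and the rest form type $0$. By Lemma~\ref{L:demand}(d), $\xi_0$ and $\xi_1$ are bi-Lipschitz. So for $0<\lambda<1$ there is a unique continuous equilibrium.

For $\lambda=1$ we take the price $\theta-\xi_1^{-1}(z)$. For $\lambda=0$ we take the price, depending only on $z$, at which traders holding the prior belief demand $z$. Let $V_j(\lambda)$ be the ex ante expected utility of type $j$. At the two endpoints, the absent type is a single price-taking trader.

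\begin{theorem}[Equilibrium with information acquisition]
The functions $V_0$ and $V_1$ are continuous on $[0,1]$. Consequently there is a $\lambda$ at which no trader wishes to change her decision: either $V_1(\lambda)=V_0(\lambda)$, or $\lambda=0$ and $V_1(0)<V_0(0)$, or $\lambda=1$ and $V_1(1)>V_0(1)$.
\end{theorem}

\begin{proof}
We work with the individual uninformed position $x=k/(1-\lambda)$. For $\omega\in\{dt,d\xi_1\}$ and $\lambda\in[0,1]$, set
\[
L_\omega[W](p,x,\lambda)=\int W(t,x)\,f(p+t)\,g\big(\lambda\xi_1(t)+(1-\lambda)x\big)\,\omega(dt).
\]
This is jointly continuous when $W$ is continuous and grows at most exponentially in $t$, locally uniformly in $x$. As in Theorem~\ref{T:exist}, the optimal position for the corresponding belief is continuous, and non-increasing in $x$. It therefore equals $x$ at a unique value $x=K_\omega(p,\lambda)$, which is jointly continuous, and $L_\omega[\varphi_0]$ has the sign of $K_\omega-x$. The proof of Lemma~\ref{L:Q}(b), whose monotonicity is strict for Gaussian $f$, shows that $K_\omega(\cdot,\lambda)$ is a decreasing homeomorphism of $\R$.

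Let $x_\lambda$ be the uninformed schedule. At $\lambda=0$ it is $K_{dt}(\cdot,0)$, and at $\lambda=1$ it is $K_{d\xi_1}(\cdot,1)$. Parameterize its graph by $\sigma=(p-x)/2$. For $0<\lambda<1$, Lemma~\ref{L:belief} gives
\begin{equation}\label{local}
\E\big[W(\theta-P,x_\lambda(P));\,|\sigma|\le M\big]=\int_{-M}^M\big(\lambda L_{d\xi_1}[W]\,\dot p-(1-\lambda)L_{dt}[W]\,\dot x\big)\,d\sigma .
\end{equation}
At $\lambda=0$ and $\lambda=1$ the same formula follows by direct substitution. Optimality means that
\begin{equation}\label{linear}
\lambda L_{d\xi_1}[\varphi_0]\,\dot p-(1-\lambda)L_{dt}[\varphi_0]\,\dot x=0\quad\text{a.e.}
\end{equation}
Since $\dot p\ge0\ge\dot x$, the graph lies in the strip between the two curves $x=K_\omega(p,\lambda)$.

Let $\lambda_n\in(0,1)$ converge to $\lambda\in[0,1]$. Along a subsequence the parameterized graphs converge locally uniformly, and their derivatives converge weak-$*$. The limit curve lies in the strip for $\lambda$. It satisfies \eqref{linear}, because that equation is linear in $(\dot p,\dot x)$. We claim it is the graph of $x_\lambda$.

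If $0<\lambda<1$, then \eqref{linear} excludes vertical segments, so the limit is the graph of a continuous non-increasing function on $\R$. By Lemma~\ref{L:belief} it defines a continuous equilibrium, and Theorem~\ref{T:unique} gives the claim. If $\lambda=1$, then \eqref{linear} makes the curve vertical wherever it is off the graph of $K_{d\xi_1}$. A maximal such piece is bounded, since it lies in the strip. Both its ends would then lie on that graph, which is impossible. For $\lambda=0$ argue in the same way with horizontal pieces and $K_{dt}$.

It follows that \eqref{local} is continuous in $\lambda\in[0,1]$ for each $M$. Taking $W=1$ shows that the probability of $|\sigma|>M$ tends to zero uniformly in $\lambda$, by Dini's theorem. Now take
\[
W=\E\,U\big(w+x(t+\varepsilon)\big)\qquad\text{or}\qquad W=\E\,U\big(w-C+\xi_1(t)(t+\varepsilon)\big).
\]
Since a trader may abstain, her expected utility conditional on $\sigma$ lies between $U(w-C)$ and $\sup U<\infty$. So \eqref{local} converges to $V_0$ or $V_1$ as $M\to\infty$, uniformly in $\lambda$. Hence both are continuous, and the intermediate value theorem completes the proof.
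\end{proof}

\appendix
\section{Proof of the properties of individual demand}

\begin{proof}[Proof of Lemma \ref{L:demand}]
We drop the index $i$. Note that $\psi(s,x)$ has the sign of $s$, and is strictly decreasing in $x$ for $s\ne0$.

(a) For $\rho\in\{f,h\}$ and $M>0$ there is $C_M$ such that
\begin{equation}\label{unimodal}
\rho(t+a)\le C_M\big(\rho(t-b)+\rho(t+b)\big)\qquad\text{whenever }|a|\le b\le M .
\end{equation}
Indeed, $\rho$ is monotone on $[t-b,t+b]$ unless this interval contains a fixed mode. In that case $t\pm b$ lie in a compact set, on which $\rho$ is bounded below.

Write $\Phi=\Phi_{i,J}$ and $f_M(t)=\sup_{|p|\le M}f(p+t)$. The maximum of $|\psi(s,\cdot)|$ over $J$ is attained at an endpoint. So \eqref{int} and \eqref{unimodal} give $\int\Phi f_M\,dt<\infty$ for every $M$. Applying \eqref{unimodal} to $h$ and averaging over $b\in[0,1]$ gives
\[
\Phi(t)f_M(t)\le C'\int_{t-1}^{t+1}\Phi f_{M+1}\le C'\int\Phi f_{M+1}<\infty .
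\]
In particular $\Phi$ is finite everywhere, and \eqref{unimodal} supplies the domination needed for continuity of $\varphi$. Clearly $\varphi$ is strictly decreasing in $x$. Next,
\begin{equation}\label{ratio}
\frac{\varphi(t,x)}{h(-t)}=\int\psi(s,x)\,\frac{h(s-t)}{h(-t)}\,ds .
\end{equation}
By log-concavity, the ratio in the integrand is non-decreasing in $t$ for $s>0$ and non-increasing for $s<0$. So \eqref{ratio} is non-decreasing in $t$. Equality at two values of $t$ would make two translates of $h$ proportional, hence equal, which is impossible for a probability density.

(b) Since $0\in J_i$ and $\nu$ integrates $\Phi$, expected utility is finite and may be differentiated under the integral. Its derivative is continuous and strictly decreasing. In (M) this gives a unique maximizer on the compact interval $J_i$. In (A), the derivative tends to $U'(\pm\infty)\,\E s^+-U'(\mp\infty)\,\E s^-$ as $x\to\pm\infty$. Here $s$ has law $\nu*h$, so $0<\E s^\pm<\infty$. The two limits have opposite signs, and there is a unique root. Convergence of maximizers follows from strict monotonicity of the limiting derivative.

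Let $d\nu'=r\,d\nu$ with $r$ non-increasing, and put $x=d(\nu)$. We may assume $x$ is not the right endpoint of $J_i$, so that $\int\varphi(t,x)\,d\nu\le0$. By (a), either $\varphi(\cdot,x)<0$ everywhere, or it has the sign of $t-t^*$ for some $t^*$. In the second case $\int\varphi\,r\,d\nu\le r(t^*)\int\varphi\,d\nu$. In both cases $\int\varphi\,d\nu'\le0$, so $d(\nu')\le x$. Similarly, if $x=d(\delta_t)$ is not the right endpoint, then $\varphi(\cdot,x)\le0$ on $(-\infty,t]$. This gives the last assertion.

(c) Continuity and monotonicity follow from (a) and (b), and in (A) the monotonicity is strict. Thin tails mean that, as $t\to+\infty$, the ratio in \eqref{ratio} tends to $\infty$ for $s>0$ and to $0$ for $s<0$. So for each $x$ we have $\varphi(t,x)>0$ for large $t$, and $\xi_i(t)\to+\infty$. The limit $t\to-\infty$ is symmetric. In (M), $\varphi(t,0)=U'(w)(e^t\E e^\varepsilon-1)$.

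(d) If $U'(w)e^{Aw}$ is non-increasing and $\delta>0$, then $\psi(s,x+\delta)\le\psi(s,x)e^{-A\delta s}$ for all $s$. Also, $h(s-t-Av\delta)$ is a positive multiple of $e^{A\delta s}h(s-t)$. Hence $\varphi(t,x)=0$ implies $\varphi(t+Av\delta,x+\delta)\le0$, that is, $\xi_i(t+Av\delta)\le\xi_i(t)+\delta$. In the other case all inequalities are reversed.
\end{proof}

\end{document}
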